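# Two-Loop Box Integrals for Mixed EW-QCD Drell-Yan Scattering with Exact $W$, $Z$ and Lepton Masses

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the two-loop box integrals of the QCD×EW corrections to Drell-Yan scattering without identifying the $W$ and $Z$ masses and without expanding in the lepton mass. We allow three independent internal masses and two independent final-state virtualities, for a total of seven scales. We prove that every such integral, with arbitrary propagator powers and numerators, evaluates to Goncharov polylogarithms at every order in $\epsilon=(4-d)/2$. The arguments involve nothing beyond square roots. The proof rests on two explicit birational changes of the Feynman parameters. For massless leptons and $m_W\neq m_Z$, we solve to all orders the six-line integral that carries the non-rationalizable root. We also give the scalar double box through its finite part, as a two-fold integral of dilogarithms that holds throughout the physical region for complex boson masses.

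## 1 Introduction

Lepton-pair production at hadron colliders is used to measure the $W$ mass and the weak mixing angle. At the accuracy of the LHC, these measurements require the mixed corrections of order $\alpha\alpha_s$. Their hardest virtual part consists of two-loop boxes, in which two electroweak bosons connect the lepton line to a quark line dressed by a gluon.

Bonciani, Di Vita, Mastrolia and Schubert [1] computed the master integrals (MIs) of these boxes through weight four, for massless leptons and $m_W=m_Z$. The mass difference was to be restored by an expansion in $1-m_W^2/m_Z^2$. Five MIs were left as Chen iterated integrals because of a square root, which was later shown to define a K3 surface and to be non-rationalizable [2].

Heller, von Manteuffel and Schabinger [3] nevertheless expressed the equal-mass MIs through weight four in terms of Goncharov polylogarithms (GPLs). They also found the equal-mass six-line integral and double box to be linearly reducible, and hence polylogarithmic to all orders. Lepton-mass effects in the boxes with a photon were computed in a small-mass expansion [4, 5].

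The charged-current amplitude with $m_W\ne m_Z$ was obtained in [6] by solving differential equations through series expansions. Its authors note that analytic expressions for the unequal-mass boxes were not available, and we are not aware of any since.

In this article we remove the restrictions on the boson masses, on the lepton masses and on the order in $\epsilon$ at the same time. We integrate with the algorithm of Brown [7] and Panzer [8], which was applied to selected graphs with unequal masses in [9]. Our contribution is a set of variables in which it runs to completion for the full seven-scale families. The outer variables use the linearization along null directions of 't Hooft and Veltman [10]. The inner ones were suggested by Panzer's treatment of massless box ladders [11].

Section 2 fixes the notation and states the main result. Section 3 describes the integration method. Sections 4 and 5 prove the result for the two types of topology. Section 6 contains explicit formulas for the $W$-$Z$ integrals, and Section 7 concludes. Appendix A treats the physical region, and Appendix B derives the $d\log$-form used in Section 6.

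## 2 Notations and Conventions

We consider $q(p_1)+\bar q'(p_2)\to l(p_3)+\bar l'(p_4)$, with

$$p_1^2=p_2^2=0,\qquad s=(p_1+p_2)^2,\qquad t=(p_1-p_3)^2,$$

and arbitrary $p_3^2,p_4^2$. The denominators, numbered as in [1], are

$$
\begin{aligned}
D_1&=k_1^2, & D_2&=(k_1-k_2)^2, & D_3&=k_2^2,\\
D_4&=(k_1-p_1)^2, & D_5&=(k_1+p_2)^2, & D_6&=(k_2-p_1)^2-m_1^2,\\
D_7&=(k_2+p_2)^2-m_2^2, & D_8&=(k_2-p_1+p_3)^2-m_3^2, & D_9&=(k_1-p_1+p_3)^2 .
\end{aligned}
$$

Here $m_1,m_2$ are the boson masses and $m_3$ is the mass of the internal lepton. For integers $n_i$ we define

$$
I(n_1,\dots,n_9)=\int\frac{d^dk_1}{i\pi^{d/2}}\frac{d^dk_2}{i\pi^{d/2}}\prod_{i=1}^9(-D_i)^{-n_i}. \tag{2.1}
$$

The box diagrams of order $\alpha\alpha_s$ are of two types:

- *Ladder type*, $n_3,n_9\le0$. The gluon spans both boson vertices.
- *Vertex type*, $n_5,n_9\le0$. The gluon spans one vertex or none. The mirror case $n_4,n_9\le 0$ follows by relabelling.

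The families of [1] have $m_3=p_3^2=p_4^2=0$ and $m_1,m_2\in\{0,m\}$.

Let $\lambda$ be the Källén function. We work in the region

$$
s<0,\qquad m_i^2\ge0,\qquad t,\,p_3^2,\,p_4^2\le m_3^2,\qquad \lambda(s,p_3^2,p_4^2)>0. \tag{2.2}
$$

It includes massless bosons and on-shell leptons, and other regions are reached by analytic continuation. We introduce real dimensionless variables through

$$
\tau=\frac ts,\qquad \mu_i=-\frac{m_i^2}{s},\qquad r\bar r=\frac{p_3^2}{s},\qquad (1-r)(1-\bar r)=\frac{p_4^2}{s},
$$

with $r>\bar r$, and from now on use units in which $s=-1$. We write $\mathbb K=\mathbb Q(\tau,\mu_1,\mu_2,\mu_3,r,\bar r)$. GPLs are defined by

$$G(a_1,\dots,a_n;u)=\int_0^u\frac{du'}{u'-a_1}\,G(a_2,\dots,a_n;u'),\qquad G(\vec 0_n;u)=\frac{\log^nu}{n!}.$$

**Theorem.** *Let $I$ be any dimensionally regularized integral (2.1) of ladder or vertex type, in the region (2.2). Every Laurent coefficient of $e^{2\gamma_E\epsilon}I$ at $\epsilon=0$ is a polynomial in GPLs. The coefficients of this polynomial and the arguments of the GPLs lie in a field obtained from $\mathbb K$ by adjoining finitely many square roots of elements of $\mathbb K$.*

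The statement covers all integrals of both families, and hence any basis of MIs. The proof uses finitely many algebraic operations and sign conditions on the kinematic variables. Each resulting formula therefore holds on an open set of generic kinematics and can be continued from there. The same is true within subfamilies such as $m_1=0$, $p_3^2=m_3^2$.

## 3 Parametric Integration of the Master Integrals

### 3.1 Graph polynomials

We assign the Feynman parameters $a_0,a_1,a_2$ to $D_1,D_4,D_5$, the parameter $c$ to $D_2$, and $b_0,b_1,b_2,b_3$ to $D_3,D_6,D_7,D_8$. The ladder type has $b_0=0$ and the vertex type has $a_2=0$.

We fix the projective freedom by $b_1+b_2+b_3=1$. The three lines that may be massive then combine into one,

$$-(b_1D_6+b_2D_7+b_3D_8)=-(k_2-X)^2+N. \tag{3.1}$$

Let $\ell_0,\ell_1,\ell_2$ be the values of (3.1) at $k_2=0,\,p_1,\,-p_2$. With $\mu\cdot b=\sum_{i=1}^3\mu_ib_i$, we have

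$$
\begin{aligned}
N&=b_1b_2+r\bar r\,b_1b_3+(1-r)(1-\bar r)\,b_2b_3+\mu\cdot b, &\quad \ell_0&=\tau b_3+\mu\cdot b,\\
\ell_1&=b_2+r\bar r\,b_3+\mu\cdot b, & \ell_2&=b_1+(1-r)(1-\bar r)\,b_3+\mu\cdot b .
\end{aligned}
$$

The point $X$ moves in a plane parallel to $p_3$ and $p_4$. Light-cone coordinates on this plane are

$$x=b_1+(1-r)b_3,\qquad y=b_2+\bar r\,b_3,\qquad w\equiv1-x-y=(r-\bar r)b_3 .$$

Since $r\neq\bar r$, the parameters $b_1,b_2,b_3$ are affine functions of $(x,y)$. So are

$$M=\mu\cdot b-\bar r(1-r)b_3,\qquad \vartheta=\big[\tau+\bar r(1-r)\big]b_3 .$$

Substitution gives

$$N=xy+M,\qquad \ell_0=\vartheta+M,\qquad \ell_1=y+M,\qquad \ell_2=x+M. \tag{3.2}$$

We also write $d_i=\ell_i-N$, so that $d_0=\vartheta-xy$, $d_1=y-xy$ and $d_2=x-xy$.

With $A=a_0+a_1+a_2$, the Symanzik polynomials are

$$
\begin{aligned}
\mathcal U&=(A+c)(1+b_0)+Ac,\\
\mathcal F&=(1+b_0+c)\,a_1a_2+(A+c)\,b_0d_0+c\sum_{i=0}^2a_id_i+N\,\mathcal U .
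\end{aligned}\tag{3.3}
$$

For either type, the seven-line integral with parameters $\alpha_e$ and complex indices $\nu_e$ is

$$
\frac{\Gamma(\omega)}{\prod_e\Gamma(\nu_e)}\int\prod_e d\alpha_e\,\alpha_e^{\nu_e-1}\;\delta(1-b_1-b_2-b_3)\;\mathcal U^{-d/2}\Big(\frac{\mathcal F}{\mathcal U}\Big)^{-\omega},\qquad \omega=\sum_e\nu_e-d. \tag{3.4}
$$

### 3.2 Numerators and divergences

The two irreducible numerators are generated by differentiating the Schwinger integrand $\mathcal U^{-d/2}e^{-\mathcal F/\mathcal U}$ with respect to their parameters at zero. This gives a finite sum of integrals (3.4) with raised indices and with $d$ shifted by even integers [12].

For the divergences we use the following result of Berkesch, Forsgård and Passare [13, Section 2]. A closely related procedure for Feynman integrals is given in [9].

**Lemma 1.** *Let $f_1,f_2$ be polynomials in $n$ variables with non-negative coefficients, and suppose that the Newton polytope of $f_1f_2$ has dimension $n$. Then $\int_{\mathbb R_+^n}\alpha^{\nu}f_1^{-t_1}f_2^{-t_2}\prod_i d\alpha_i/\alpha_i$ continues meromorphically in $(\nu,t_1,t_2)$. Near any given point it is a finite sum of integrals of the same form, with exponents shifted by integers, which converge absolutely near that point. The coefficients of the sum are rational in the exponents and polynomial in the coefficients of the $f_i$.*

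We check the hypotheses for the homogeneous $\mathcal U$ and $\mathcal F$, with one parameter set to one. Each monomial of $\mathcal F$ that carries $-t$, $-p_3^2$ or $-p_4^2$ is $b_3$ times a monomial of $\mathcal U$. It therefore also carries $+m_3^2$, and its coefficient is non-negative by (2.2). The other coefficients are manifestly non-negative. Both graphs are 2-connected, so the Newton polytope of $\mathcal U$ alone has the full dimension six.

We apply Lemma 1 at the required integer indices and at $\epsilon=0$. We approach the indices along a generic line at fixed $\epsilon$, and then expand in $\epsilon$. This also covers zero and negative indices, and thus all subtopologies. The Gamma functions contribute zeta values, which are values of GPLs, and $\gamma_E$ cancels against the normalization.

It therefore suffices to treat **absolutely convergent** integrals of

$$
\big(\text{monomial in }\alpha_e^{\pm1},\,\mathcal U^{\pm1},\,\mathcal F^{\pm1}\big)\times\big(\text{monomial in }\log\alpha_e,\,\log\mathcal U,\,\log\mathcal F\big). \tag{3.5}
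$$

### 3.3 Integration over one variable

Let $\mathcal A$ be a finite set of polynomials over $\mathbb K$ in real integration variables. We call its elements *letters*. A function *has alphabet* $\mathcal A$ if, on each connected component of the set where no letter vanishes, it is analytic and equals a finite sum $\sum_jR_j\Psi_j$ such that:

- $R_j$ is rational, with only factors of letters in its denominator;
- $\Psi_j$ is a polynomial in branches of GPLs with rational arguments, and its iterated differentials contain only $d\log$'s of factors of letters.

The function may be zero on some components. In this way the alphabet also records the boundary of the integration domain.

**Lemma 2** ([7, 8]). *Suppose that the variable $u$ is a letter and that every letter has the form $\eta=\eta'u+\eta''$. If an absolutely integrable function has alphabet $\mathcal A$, its integral over $u$ has the alphabet consisting of the letters independent of $u$, the non-zero leading coefficients $\eta'$, and the non-zero resultants*

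$$R(\eta,\theta)=\eta'\theta''-\theta'\eta'',\qquad \eta,\theta\in\mathcal A .$$

This is the basic step of the algorithm of [7, 8]. One rewrites each $\Psi_j$ in terms of GPLs of argument $u$, finds a primitive by partial fractions and integration by parts, and takes its limits at the endpoints. The references use the interval $(0,\infty)$. Any interval between consecutive zeros of letters is mapped to it by a Möbius transformation, which introduces no further polynomials. For the last integration, the same algorithm applies once the letters are factorized over their splitting field.

## 4 Ladder-type Master Integrals

### 4.1 Change of variables

Set $b_0=0$. At fixed $(x,y)$ we replace $(a_0,a_1,a_2,c)$ by $(\xi,\sigma,z,v)$ according to

$$
c=\frac{\xi}{1-\xi},\qquad a_0=\frac{\xi\,\sigma\,\Sigma}{1-\sigma},\qquad a_1=\xi(z-x),\qquad a_2=\xi(z'-y), \tag{4.1}
$$

where

$$
z'=\frac{v(z+w)}{z-v},\qquad \Sigma=z+z'+w=\frac{z(z+w)}{z-v}.
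$$

The map is birational, since $v=zz'/\Sigma$. We note that

$$
z'-y=\frac{H}{z-v},\qquad H=(v-y)z+v(1-x).
$$

Up to a set of measure zero, the new domain is $0<\xi,\sigma<1$, $z>x$, $H/(z-v)>0$. The Jacobian is

$$\frac{\xi^3\,\Sigma^2}{(1-\xi)^2(1-\sigma)^2\,|z-v|}.$$

From (4.1) and the expressions for the $d_i$ we find

$$A+\xi=\frac{\xi\,\Sigma}{1-\sigma},\qquad a_1a_2+\xi\sum_ia_id_i=\xi^2zz'+\xi a_0\vartheta-\xi(A+\xi)\,xy .$$

Inserting these relations in (3.3) gives

$$
\mathcal U=\frac{\xi\,\Sigma}{(1-\xi)(1-\sigma)},\qquad
\frac{\mathcal F}{\mathcal U}=N+\xi\,(p-xy),\qquad p=(1-\sigma)v+\sigma\vartheta . \tag{4.2}
$$

Thus $\mathcal F/\mathcal U$ does not depend on $z$, and it is linear in each of $\xi$, $\sigma$ and $v$.

### 4.2 The six integrations

In the new variables, the integrand (3.5), including its Jacobian and domain, has the alphabet

$$
\{\,b_1,\,b_2,\,b_3;\quad \xi,\,1-\xi,\,N+\xi(p-xy);\quad \sigma,\,1-\sigma;\quad z,\,z+w,\,z-v,\,z-x,\,H\,\}.
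$$

By Fubini's theorem we may integrate in the order $\xi,\sigma,z,v,y,x$, applying Lemma 2 at each step.

1. **Integration over $\xi$.** The new letters are $N$, $p-xy$ and $p+M$.

2. **Integration over $\sigma$.** The letters $p-xy$ and $p+M$ have the same leading coefficient $\vartheta-v$, and their resultant is $\pm N(\vartheta-v)$. Their values at $\sigma=0,1$ are $v-xy$, $v+M$, $\vartheta-xy$ and $\vartheta+M$.

3. **Integration over $z$.** The first two steps produced no letter that depends on $z$. The resultants among $z,\,z+w,\,z-v,\,z-x$ are, up to sign, $w,\,v,\,x,\,v+w,\,1-y,\,v-x$. The leading coefficient of $H$ is $v-y$, and all its resultants factorize:
$$H|_{z=0}=v(1-x),\quad H|_{z=-w}=y(v+w),\quad H|_{z=v}=v(v+w),\quad H|_{z=x}=v-xy .$$

4. **Integration over $v$.** Every letter that depends on $v$ is now of the form $v-e$, with $e$ in the set
$$\mathcal P=\{\,0,\ -w,\ x,\ y,\ xy,\ \vartheta,\ -M\,\}. \tag{4.3}$$
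After this step the alphabet consists of $b_1,b_2,b_3$ and the non-zero differences of elements of $\mathcal P$.

5. **Integration over $y$.** All elements of $\mathcal P$ except $xy$ are affine in $(x,y)$. Every letter therefore has degree at most one in $y$ and at most one in $x$. Lemma 2 applies and leaves letters in $\mathbb K[x]$ of degree at most two.

6. **Integration over $x$.** We adjoin the square roots of the discriminants of these finitely many quadratics. All letters then split into linear factors, and the last integral is a polynomial in GPLs over the extended field.

This proves the Theorem for the ladder type. The square roots enter only in step 6, where they do not depend on any integration variable. They never have to be rationalized.

## 5 Vertex-type Master Integrals

Set $a_2=0$. We map $(a_0,a_1,b_0,c)$ to the unit hypercube in $(\kappa,\xi,\chi,\rho)$ by

$$
b_0=\frac{(1-\rho)\,\xi}{1-\xi},\qquad c=\frac g\kappa,\qquad a_0=\frac{(1-\chi)\,g}{1-\kappa},\qquad a_1=\frac{\chi\, g}{1-\kappa},\qquad g\equiv\frac{\rho\,\xi}{1-\xi}. \tag{5.1}
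$$

The Jacobian is a product of powers of the four variables and their complements. Since $Ac/(A+c)=g$, eq. (3.3) becomes

$$
\mathcal U=\frac{g}{\kappa(1-\kappa)(1-\xi)},\qquad \frac{\mathcal F}{\mathcal U}=N+\xi\,(p-xy),\qquad p=\vartheta+\rho\chi\,(y-\vartheta). \tag{5.2}
$$

We apply Lemma 2 four times.

1. The integration over $\kappa$ produces no new letter.
2. The integration over $\xi$ produces $N$, $p-xy$ and $p+M$.
3. The integration over $\chi$ produces $y-\vartheta$, $\vartheta-xy$, $\vartheta+M$, and the values of $p-xy$ and $p+M$ at $\chi=1$.
4. The last two letters are linear in $\rho$ and differ by $N$. The integration over $\rho$ adds only $y-xy$ and $y+M$.

Apart from $b_1,b_2,b_3$, all remaining letters are differences of elements of $\mathcal P$. Steps 5 and 6 of Section 4.2 apply unchanged, and the Theorem is proved. ∎

## 6 Master Integrals with a $W$ and a $Z$ Boson

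We now take $m_3=p_3^2=p_4^2=0$ and $\mu_1,\mu_2,\tau>0$. Then

$$x=b_1,\qquad y=b_2,\qquad M=\mu_1x+\mu_2y,\qquad \vartheta=\tau w,$$

and $(x,y)$ ranges over the triangle $T=\{x,y,w>0\}$. We abbreviate

$$\bar x=1-x,\qquad C_\epsilon=\Gamma(1+\epsilon)\Gamma(1-\epsilon)\Gamma(1+2\epsilon).$$

### 6.1 The six-line integral

Let $\mathcal S=I(1,1,0,1,0,1,1,1,0)$. Its mirror image follows from $m_1\leftrightarrow m_2$. We use (5.1) at $\rho=1$ and integrate over $\kappa$, which gives

$$
\mathcal S=\Gamma(2+2\epsilon)\,B(1-\epsilon,-\epsilon)\int_Tdx\,dy\int_0^1d\xi\,d\chi\;\frac{\xi^{\epsilon}(1-\xi)^{-2\epsilon}}{\big[N+\xi(d_0+\chi(d_1-d_0))\big]^{2+2\epsilon}} .
$$

The $\chi$ integral is elementary, and the $\xi$ integral is Euler's representation of ${}_2F_1$. Exactly in $\epsilon$,

$$
\boxed{\;\mathcal S=\frac{C_\epsilon}{\epsilon^2}\int_T\frac{dx\,dy}{N^{1+2\epsilon}}\;\frac{f(-d_0/N)-f(-d_1/N)}{\ell_0-\ell_1},\qquad f(u)={}_2F_1(1+2\epsilon,\epsilon;1-\epsilon;u).\;}\tag{6.1}
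$$

Appendix B shows that the integral over $y$ obeys a canonical system of differential equations in $x$, with the alphabet

$$
\begin{aligned}
&\eta_1=x,\qquad \eta_2=\bar x,\qquad \eta_3=x+\mu_2,\qquad \eta_4=x+\tau,\qquad \eta_5=\mu_1x+\tau\bar x,\\
&\eta_6=\mu_1x+\mu_2\bar x,\qquad \eta_7=\eta_6+\bar x,\qquad \eta_8=\tau(1+\mu_2)\bar x+(1+\tau)\mu_1x,\\
&\eta_9=\eta_6+x\bar x,\qquad \eta_{10}=\tau\bar x\,\eta_3+\mu_1x\,\eta_4,\qquad \eta_{11}=\tau\bar x\,\eta_3+(1+\tau)\mu_1x .
\end{aligned}\tag{6.2}
$$

In terms of the two-component vectors $\mathbf V$ and $\mathbf J$ defined there,

$$
\mathcal S=\frac{C_\epsilon}{\epsilon^3}\int_0^1\frac{dx}{\eta_{11}}\,(\mathbf V-\mathbf J)_1 . \tag{6.3}
$$

The system (B.3) gives $\mu_1^{2\epsilon}(\mathbf V-\mathbf J)$ at order $\epsilon^n$ as a rational linear combination of weight-$n$ functions $G(\vec a;\bar x)$. The entries of $\vec a$ are zeros of the letters (6.2) in the variable $\bar x$. Writing $\eta_{11}=-\tau(\bar x-e_+)(\bar x-e_-)$, the integral (6.3) is the substitution

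$$G(\vec a;\bar x)\ \longrightarrow\ \frac{G(e_-,\vec a;1)-G(e_+,\vec a;1)}{\tau\,(e_+-e_-)} .$$

This determines $\mathcal S$ to all orders, with no boundary constant left to compute. It also shows that $\epsilon^4\tau(e_+-e_-)\,\mathcal S/C_\epsilon$ has uniform weight. The leading term is

$$
\begin{aligned}
\mathcal S=-\frac1\epsilon\bigg\{&\Big\langle\frac{\eta_6}{\eta_7}\Big|\frac{\eta_8\eta_9}{\eta_2}\Big\rangle
+\Big\langle\frac{\eta_5}{\mu_1\eta_1}\Big|\frac{\eta_2\eta_{10}}{\eta_1\eta_8}\Big\rangle\\
&+\Big\langle\frac{\eta_9}{\eta_6}\Big|\,\eta_{10}\Big\rangle
+\Big\langle\frac{\eta_7}{\eta_9}\Big|\,\eta_1\eta_2\Big\rangle\bigg\}+O(\epsilon^0),
\end{aligned}
$$

where $\langle\alpha|\beta\rangle=\int_0^1\frac{dx}{\eta_{11}}\int_1^x\log\alpha\;d\log\beta$.

Only three of the letters are quadratic. With $s$ restored, the discriminants of $\eta_9$, $\eta_{10}/\tau$ and $\eta_{11}/\tau$ are

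$$
\frac{\lambda(s,m_1^2,m_2^2)}{s^2},\qquad \frac{\lambda(s,m_1^2,m_2^2)}{s^2}-\frac{4m_1^2m_2^2}{st},\qquad \frac{\lambda\big(s,(1+s/t)\,m_1^2,\,m_2^2\big)}{s^2}.
$$

At $m_1=m_2$ they reduce to the three radicands of the two-mass canonical basis of [1]. The last one is the radicand studied in [2].

### 6.2 The double box

Let $\mathcal B=I(1,1,0,1,1,1,1,1,0)$, and define

$$\Lambda(u)=\mathrm{Li}_2(1-u),\qquad L=\log\frac{\ell_0}{N},\qquad L'=\log\frac{\ell_1\ell_2}{N}.$$

We find

$$
\boxed{\;\mathcal B=\frac{C_\epsilon}{\epsilon^2}\int_T\frac{dx\,dy}{N^{1+2\epsilon}}\left[\frac{P}{\ell_0}+\frac{Q}{\ell_0-N}\right]+O(\epsilon),\;}\tag{6.4}
$$

with

$$
\begin{aligned}
P&=1+\epsilon\,(L'-4L)+\epsilon^2\Big[8L^2-4LL'-4\zeta_2+2\Lambda\big(\tfrac{\ell_0}{N}\big)-\Lambda\big(\tfrac{\ell_1\ell_2}{N}\big)+4\sum_{i=1}^2\Lambda\big(\tfrac{\ell_0}{\ell_i}\big)\Big],\\
Q&=2\epsilon L+2\epsilon^2\Big[LL'-2L^2+\Lambda\big(\tfrac{\ell_0}{N}\big)+\sum_{i=1}^2\Big(\Lambda\big(\tfrac{N}{\ell_i}\big)-\Lambda\big(\tfrac{\ell_0}{\ell_i}\big)\Big)\Big].
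\end{aligned}
$$

There is no pole at $\ell_0=N$, because $Q$ vanishes there. Since $\ell_1\ell_2-N=M(M-w)$, all letters are differences of elements of $\mathcal P$. Steps 5 and 6 of Section 4.2 therefore convert (6.4) into GPLs.

**Derivation.** Take $\epsilon$ small and negative, and put $\ell=v+M$. After $\sigma\to1-\sigma$, eqs. (4.1) and (4.2) give $\mathcal B=\int_T dx\,dy\,K$, where

$$
K=\int_x^\infty\! dz\int_y^\infty\! dz'\;\Sigma^{\epsilon-1}E(\ell),\qquad E(\ell)=\int_0^1d\sigma\,\sigma^{-\epsilon}\,k\big(\ell_0+\sigma(\ell-\ell_0)\big),
$$

and

$$
\begin{aligned}
k(\ell)&=\Gamma(3+2\epsilon)\int_0^1\frac{d\xi\;\xi^{1+\epsilon}(1-\xi)^{-\epsilon}}{[N+\xi(\ell-N)]^{3+2\epsilon}}
=\frac{C_\epsilon}{\epsilon N^{1+2\epsilon}}\,\partial_\ell^2\,{}_2F_1\Big(1+2\epsilon,\epsilon;1;1-\frac\ell N\Big)\\
&=-\frac{C_\epsilon}{N^{1+2\epsilon}}\,\partial_\ell\Big[\frac1\ell+\epsilon\Big(\frac2{\ell-N}-\frac3\ell\Big)\log\frac\ell N+O(\epsilon^2)\Big].
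\end{aligned}\tag{6.5}
$$

At large $\ell$ we have $E\sim\gamma\,\ell^{\epsilon-1}$, with $\gamma=\int_0^\infty du\,u^{-\epsilon}k(\ell_0+u)$. Integrating over $u$ and then over $\xi$ gives

$$
\begin{aligned}
\gamma&=\frac{\Gamma(1-\epsilon)^2\,\Gamma(2+3\epsilon)\,\Gamma(1+2\epsilon)}{\Gamma(2+\epsilon)\,N^{2+3\epsilon}}\;{}_2F_1\Big(2+3\epsilon,1+2\epsilon;2+\epsilon;-\frac{d_0}N\Big)\\
&=\frac{C_\epsilon(1+4\zeta_2\epsilon^2)}{N^{1+3\epsilon}}\bigg[\frac{1-4\epsilon L+\epsilon^2(8L^2+2\Lambda_0)}{\ell_0}+\frac{2\epsilon L+\epsilon^2(2\Lambda_0-4L^2)}{d_0}+O(\epsilon^3)\bigg],
\end{aligned}\tag{6.6}
$$

where $\Lambda_0=\Lambda(\ell_0/N)$. We split $E$ into $\gamma\,\ell^{\epsilon-1}$ and a remainder.

The first part can be integrated exactly, because

$$\Sigma\,\ell=N+\ell_1(z-x)+\ell_2(z'-y)+(z-x)(z'-y).$$

It contributes $\gamma$ times

$$
\begin{aligned}
\int dz\,dz'\,(\Sigma\ell)^{\epsilon-1}&=\frac{N^\epsilon}{\epsilon^2}\,{}_2F_1\Big(1,-\epsilon;1-\epsilon;1-\frac{\ell_1\ell_2}N\Big)\\
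&=\frac{N^\epsilon}{\epsilon^2}\Big[1+\epsilon L'-\epsilon^2\Lambda\big(\tfrac{\ell_1\ell_2}N\big)+O(\epsilon^3)\Big].
\end{aligned}\tag{6.7}
$$

The remainder vanishes at $\epsilon=0$. From (6.5) and (6.6),

$$
E-\gamma\,\ell^{\epsilon-1}=\frac\epsilon N\Big[\Big(\frac4{\ell_0}-\frac2{d_0}\Big)j(\ell_0)+\frac2{d_0}\,j(N)\Big]+O(\epsilon^2),\qquad j(a)=\Big(\frac1{\ell-a}-\frac1\ell\Big)\log\frac\ell a . \tag{6.8}
$$

In the variables $(z,v)$, it is integrated over $\ell>N$ with the weight

$$\mathcal D=\int dz\,[z(z+w)]^{\epsilon}\,(z-v)^{-1-\epsilon}.$$

The lower limit is $\max(x,v)$. The upper limit is $v\bar x/(y-v)$ for $v<y$, and is infinite otherwise. The endpoints $z=v$ and $z=\infty$ each give a pole $-1/\epsilon$ when they are present. Hence

$$\epsilon\,\mathcal D\to-\theta(\ell-\ell_1)-\theta(\ell-\ell_2)\qquad(\epsilon\to0).$$

This limit may be taken under all remaining integrals. Up to powers of letters with arbitrarily small exponents, $\epsilon\mathcal D$ is bounded and $|k(\ell)|\lesssim 1/(N\ell^2)$, uniformly on a small disc in $\epsilon$. With the same proviso, the remainder is bounded by $1/[N\ell(\ell+\ell_0)]$. By the maximum principle, so is the remainder divided by $\epsilon$. This bound is integrable with room to spare, since $\ell_0$ is bounded below and $N$ vanishes only at $x=y=0$, where it is of order $x+y$.

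Finally,

$$\int_{\ell_i}^\infty j(a)\,d\ell=\zeta_2-\Lambda(a/\ell_i).$$

Adding the resulting contribution of (6.8) to the product of (6.6) and (6.7) gives (6.4). ∎

**Checks.** The function $K$ is itself a two-loop integral with a single, cubed, massive propagator (3.1). Its limits at fixed $d_i$ are known independently. Let $c_\Gamma=\Gamma(1+\epsilon)\Gamma(1-\epsilon)^2/\Gamma(1-2\epsilon)$. Through the finite part, the integrand of (6.4) behaves as

$$
\begin{aligned}
N\to0:&\quad \frac{\Gamma(1+\epsilon)}{N^{1+\epsilon}}\cdot\frac{c_\Gamma}{d_0}\bigg[\frac1{\epsilon^2}\Big(\frac{d_1d_2}{d_0^2}\Big)^{\epsilon}+2\Lambda\Big(\frac{d_0}{d_1}\Big)+2\Lambda\Big(\frac{d_0}{d_2}\Big)\bigg],\\
N\to\infty:&\quad \frac{\Gamma(2+\epsilon)}{(1-\epsilon)N^{2+\epsilon}}\cdot\frac{c_\Gamma}{\epsilon^2}.
\end{aligned}
$$

The first line is a tadpole times the one-loop box with two adjacent off-shell legs [14]. The second is a vacuum integral times the massless one-loop triangle. Both are the required factorizations.

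## 7 Conclusions

We proved that the two-loop box integrals of the mixed QCD×EW corrections to Drell-Yan scattering are polylogarithmic to all orders in $\epsilon$, with exact dependence on the boson and lepton masses. Neither the expansion in $m_Z^2-m_W^2$ of [1, 3] nor the small-mass expansion of [4, 5] is needed to stay within GPLs. The case $m_i=m_V$, $p_3^2=p_4^2=m_H^2$ also covers the planar double box for light-quark corrections to Higgs pair production, which was solved in terms of Chen iterated integrals in [15].

For the $W$-$Z$ family we solved the six-line integral to all orders, and reduced the scalar double box through its finite part to a two-fold integral. For the other MIs, Sections 3–5 give a terminating procedure. We have not tabulated its output or studied its numerical performance, and the checks reported here are analytic.

The argument relies on one subloop being massless. Double boxes with three massive bosons exchanged between the fermion lines lie outside its scope, and they are known to involve non-trivial geometries [16].

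## A The Physical Region

Eqs. (6.1) and (6.4) hold without modification for $s>0$, real $t$, and complex masses $m_V^2=M_V^2-iM_V\Gamma_V$ with $\Gamma_V>0$. All functions are taken on their principal branches. The overall factors are $(-s-i0)^{-2-2\epsilon}$ for $\mathcal S$ and $(-s-i0)^{-3-2\epsilon}$ for $\mathcal B$.

To see this, note that the Feynman prescription continues $\mu_1,\mu_2,\tau$ from positive values into the upper half-plane, with real $\tau$ as a boundary value. By (3.2), the quantities $N,\ell_0,\ell_1,\ell_2$ then have positive imaginary parts on $T$. No ratio of two of them is a negative real number.

Moreover $\ell_2-N=x(1-y)>0$, so that $-\pi<\arg\ell_2-\arg N<0$. It follows that

$$|\arg\ell_1+\arg\ell_2-\arg N|<\pi .$$

No argument of a logarithm, dilogarithm or hypergeometric function therefore meets its cut. The apparent poles at $\ell_0=\ell_1$ and $\ell_0=N$ are still cancelled by the numerators, and the corner $x=y=0$ remains integrable.

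## B The $d\log$-form for the Six-line Integral

Let $\tilde f(u)={}_2F_1(2\epsilon,\epsilon;1-\epsilon;u)$. For $i=0,1$ we define

$$\mathbf\Phi_i=N^{-2\epsilon}\begin{pmatrix}f\\ f-\tilde f\end{pmatrix}\bigg|_{u=-d_i/N}.$$

The relation $u\tilde f'=2\epsilon(f-\tilde f)$ and the hypergeometric equation for $\tilde f$ give

$$
d\mathbf\Phi_i=\epsilon\,\big(\mathbb M_N\,d\log N+\mathbb M_\ell\,d\log\ell_i+\mathbb M_d\,d\log d_i\big)\mathbf\Phi_i, \tag{B.1}
$$

with

$$
\mathbb M_N=\begin{pmatrix}-1&0\\1&0\end{pmatrix},\qquad \mathbb M_\ell=\begin{pmatrix}-1&-3\\-1&-3\end{pmatrix},\qquad \mathbb M_d=\begin{pmatrix}0&3\\0&1\end{pmatrix}.
$$

The three matrices sum to $-2$ times the identity. With $\Delta=\ell_0-\ell_1=\tau\bar x-(1+\tau)y$, we set

$$
\mathbf V_i=\epsilon\int_0^{\bar x}dy\,\mathbf\Phi_i\,\partial_y\log N,\qquad \mathbf J=\epsilon\int_0^{\bar x}dy\,(\mathbf\Phi_0-\mathbf\Phi_1)\,\partial_y\log\Delta,\qquad \mathbf V=\mathbf V_0-\mathbf V_1 .
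$$

Eq. (6.3) follows from (6.1) and $\partial_y\log(N/\Delta)=\eta_{11}/(N\Delta)$. All integrands below are regular, because $\mathbf\Phi_0-\mathbf\Phi_1$ vanishes at $\Delta=0$ and $\mathbb M_d\mathbf\Phi_i$ vanishes at $d_i=0$.

Let $[\![\,\cdot\,]\!]$ denote the restriction to $y=\bar x$ minus the restriction to $y=0$. Define

$$\mathbf Y_i=[\![\mathbf\Phi_i]\!]-\mathbb M_N\mathbf V_i,\qquad \mathbf Y=\mathbf Y_0-\mathbf Y_1,\qquad \Pi=\frac12\begin{pmatrix}3&-3\\1&-1\end{pmatrix}.$$

The matrix $\Pi$ projects onto the image of $\mathbb M_d$ along the image of $\mathbb M_\ell$. Integrating (B.1) over $y$ therefore gives

$$
\epsilon\int_0^{\bar x}dy\,\mathbb M_d\mathbf\Phi_i\,\partial_y\log d_i=\Pi\mathbf Y_i,\qquad \epsilon\int_0^{\bar x}dy\,\mathbb M_\ell\mathbf\Phi_i\,\partial_y\log\ell_i=(1-\Pi)\mathbf Y_i .
$$

For a one-form $\Omega=\Omega_xdx+\Omega_ydy$ we have

$$d\int_0^{\bar x}\Omega_y\,dy=[\![\Omega]\!]+dx\int_0^{\bar x}(\partial_x\Omega_y-\partial_y\Omega_x)\,dy .$$

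We evaluate the last term with (B.1) and the identity

$$
d\log\eta\wedge d\log\theta=d\log\frac{R}{\theta'}\wedge d\log\theta-d\log\frac{R}{\eta'}\wedge d\log\eta . \tag{B.2}
$$

Here $\eta,\theta$ are linear in $y$, with leading coefficients $\eta',\theta'$ and resultant $R$. The identity follows from $\eta'\theta/R-\theta'\eta/R=1$. Up to factors independent of $x$, the required data are:

| letter | $N$ | $\ell_0$ | $d_0$ | $\ell_1$ | $d_1$ | $\Delta$ |
|---|---|---|---|---|---|---|
| leading coefficient | $\eta_3$ | $1$ | $\eta_4$ | $1$ | $\eta_2$ | $1$ |
| resultant with $N$ | – | $\eta_{10}$ | $\eta_{10}$ | $\eta_1\eta_2$ | $\eta_1\eta_2$ | $\eta_{11}$ |
| resultant with $\Delta$ | $\eta_{11}$ | $\eta_8$ | $\eta_2^2$ | $\eta_8$ | $\eta_2^2$ | – |
| value at $y=0$ | $\eta_1$ | $\eta_5$ | $\eta_2$ | $\eta_1$ | $0$ | $\eta_2$ |
| value at $y=\bar x$ | $\eta_9$ | $\eta_6$ | $\eta_1\eta_2$ | $\eta_7$ | $\eta_2^2$ | $\eta_2$ |

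We obtain

$$
\begin{aligned}
\tfrac1\epsilon\,d\mathbf V_0={}&[\![\mathbf\Phi_0\,d\log N]\!]-\big(2\mathbf V_0+[\![\mathbf\Phi_0]\!]\big)\,d\log\eta_{10}\\
&+(2+\mathbb M_N)\mathbf V_0\,d\log\eta_3+\Pi\mathbf Y_0\,d\log\eta_4,\\[4pt]
\tfrac1\epsilon\,d\mathbf V_1={}&[\![\mathbf\Phi_1\,d\log N]\!]-\big(2\mathbf V_1+[\![\mathbf\Phi_1]\!]\big)\,d\log(\eta_1\eta_2)\\
&+(2+\mathbb M_N)\mathbf V_1\,d\log\eta_3+\Pi\mathbf Y_1\,d\log\eta_2,\\[4pt]
\tfrac1\epsilon\,d\mathbf J={}&\big([\![\mathbf\Phi_0-\mathbf\Phi_1]\!]+2\mathbb M_d\mathbf J-2\Pi\mathbf Y-\Pi\mathbf Y_1\big)\,d\log\eta_2\\
&+\mathbb M_N\mathbf V\,d\log\eta_3+\Pi\mathbf Y_0\,d\log\eta_4\\
&+\big(\mathbb M_\ell\mathbf J-(1-\Pi)\mathbf Y\big)\,d\log\eta_8+\mathbb M_N(\mathbf J-\mathbf V)\,d\log\eta_{11}.
\end{aligned}\tag{B.3}
$$

On the edge $y=0$ we have $\mathbf\Phi_1=(\mu_1x)^{-2\epsilon}(1,0)^T$. The other three edge values obey the restriction of (B.1), with the letters in the last two rows of the table. The system is thus closed and canonical.

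At $x=1$ the integration interval shrinks to a point, and the boundary conditions are

$$\mathbf V_0=\mathbf V_1=\mathbf J=0,\qquad \mathbf\Phi_i=\mu_1^{-2\epsilon}\begin{pmatrix}1\\0\end{pmatrix}\ \text{on both edges}.$$

All these functions are analytic at $x=1$, and all letters (6.2) are positive for $0<x<1$. Iterated integration from $\bar x=0$ therefore converges at every order and yields the GPLs used in Section 6.1.
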